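\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\Z/p}
\newcommand{\Ng}{\mathcal N_g}
\newcommand{\modn}{\mathcal N_g^k}
\newcommand{\M}{\mathcal M_g^k}
\newcommand{\n}{\noindent}

\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\per}{p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The $p$-period of non-orientable mapping class groups]{The $p$-period and the Yagita invariant of mapping class groups of non-orientable surfaces}
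\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Yagita invariant, at every odd prime $p$, of the mapping class group of a closed non-orientable surface of genus $g\geqslant 3$ with any number of marked points, which may be permuted. In particular, we obtain the exact $p$-period of the mapping class group $\mathcal N_g$ whenever this group is $p$-periodic. We also show that the pure mapping class group $\mathcal N_g^k$ is $2$-periodic if and only if $k\geqslant g+3$, and that its $2$-period is then $2$. Together with results of Hope and Tillmann and of Colin, Jim\'enez Rolland and Xicot\'encatl, this determines the periodicity and the period of $\mathcal N_g^k$ for all $g\geqslant 3$, all $k\geqslant 0$ and all primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $\Gamma$ a group of finite virtual cohomological dimension. One says that $\Gamma$ is {\it $p$-periodic} when the $p$-primary part of its Farrell cohomology is periodic in the degree, naturally in the coefficients, and the shortest period is the {\it $p$-period} $\per(\Gamma)$. This happens exactly when $\Gamma$ does not contain $\Zp\times\Zp$ \cite[Theorem X.6.7]{Brown}. The {\it Yagita invariant} $Y(\Gamma,p)$, recalled in Section \ref{Sec:Subgroups}, extends the $p$-period to groups that are not $p$-periodic. In this paper we compute these invariants for mapping class groups of non-orientable surfaces.

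Let $N_g$ be the closed connected non-orientable surface of genus $g$, where $g\geqslant 3$ throughout, and let $Z\subset N_g$ be a set of $k\geqslant 0$ marked points. We write $\diff(N_g;k)$ for the group of diffeomorphisms preserving $Z$, and $\M$ for its group of isotopy classes. The {\it pure mapping class group} $\modn\leqslant\M$ is the kernel of the action on $Z$. For $k=0$ both groups are denoted by $\Ng$. The mapping class group of the closed orientable surface $S_g$ is denoted by $\Gamma_g$.

In the orientable case, Y. Xia \cite{Xia92} decided when $\Gamma_g$ is $p$-periodic. H.H. Glover, G. Mislin and Y. Xia found its $p$-period in \cite{GMX92}, and they computed $Y(\Gamma_g,p)$ for odd regular primes in \cite{GMX94}. Pure mapping class groups with marked points were treated by Q. Lu \cite{Lu}.

In the non-orientable case, G. Hope and U. Tillmann \cite{HT} decided when $\Ng$ is $p$-periodic, and they raised questions about the period and about marked points \cite[Questions 5.1 and 5.2]{HT}. Let $p$ be odd. N. Colin, R. Jim\'enez Rolland and M.A. Xicot\'encatl proved that, for $k\geqslant 1$, the group $\modn$ is $p$-periodic of period $4$ if it has $p$-torsion \cite[Theorems 1 and 2]{CJX}. For $k=0$ they obtained the inequality $\per(\Ng)\geqslant 4$ \cite[Corollary 3]{CJX}. Our first result gives the exact value. Put
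$$B_{g,p}=\{\,t\in\Z \mid t\geqslant 0,\ \ t\equiv 2-g \ (\mathrm{mod}\ p),\ \ (p-1)t\leqslant g+p-2\,\}.$$
This set is non-empty exactly when $\Ng$ has $p$-torsion.

\begin{mainthm}\label{Thm:Period}
Let $g\geqslant 3$ and let $p$ be an odd prime. If $\Ng$ has $p$-torsion and is $p$-periodic, then
$$\per(\Ng)=\lcm\{\,2\gcd(p-1,2t)\mid t\in B_{g,p}\,\}.$$
In particular, $\per(\Ng)$ divides $2(p-1)$. It equals $2(p-1)$ if $g\equiv 2 \pmod p$ or if $g\geqslant (p-2)(p^2-3)/2$.
\end{mainthm}

For instance, among the groups $\Ng$ that have $5$-torsion and are $5$-periodic, the period is $4$ for $g=6,9,11,14,16,19,24$, and it is $8$ for every other genus. Theorem \ref{Thm:Period} is a consequence of the next result, in which periodicity is not assumed and $p$ need not be regular.

\begin{mainthm}\label{Thm:Yagita}
Let $g\geqslant 3$ and let $p$ be an odd prime such that $\Ng$ has $p$-torsion.
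\begin{enumerate}
\item[(a)] If $g\not\equiv 2\pmod p$, then $Y(\Ng,p)=\lcm\{\,2\gcd(p-1,2t)\mid t\in B_{g,p}\,\}$.
\item[(b)] If $g=lp^\alpha+2$, with $\alpha\geqslant 1$ and $l$ prime to $p$, then
$$Y(\Ng,p)=\begin{cases}2(p-1)p^{\alpha}&\text{if $l=ap+b(p-1)$ for some integers $a,b\geqslant 0$,}\\ 2(p-1)p^{\alpha-1}&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{mainthm}

The method applies equally when there are marked points that may be permuted. We denote by $n_p$ the largest power of $p$ dividing a non-zero integer $n$.

\begin{mainthm}\label{Thm:Marked}
Let $g\geqslant 3$, $k\geqslant 0$ and let $p$ be an odd prime. The group $\M$ has $p$-torsion if and only if the equations
\begin{equation}\label{Eqn:RH}
g-2=p(h-2)+(p-1)(t_0+t_1),\qquad k=t_1+pr
\end{equation}
have a solution in integers $h\geqslant 1$ and $r,t_0,t_1\geqslant 0$. In that case $Y(\M,p)$ is the least common multiple, over all such solutions, of the numbers
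$$4\,\gcd\bigl(\tfrac{p-1}{2},t_0,t_1\bigr)\cdot\gcd(h-2,r,t_0,t_1)_p .$$
\end{mainthm}

Finally we consider the prime $2$. The group $\modn$ is known not to be $2$-periodic for $k=0$ \cite{HT} and for $k=1$ \cite[Remark 2.4]{CJX}. This changes when there are many marked points.

\begin{mainthm}\label{Thm:Two}
Let $g\geqslant 3$ and $k\geqslant 0$. The group $\modn$ always has $2$-torsion. It is $2$-periodic if and only if $k\geqslant g+3$, and then its $2$-period is $2$.
\end{mainthm}

Thus the $p$-period of $\modn$ is now known, for $g\geqslant 3$, in every case in which it is defined. We do not compute the Yagita invariant at the prime $2$ in the non-periodic cases.

\bigskip

\n
{\bf Outline.} In Section \ref{Sec:Subgroups} we attach fixed point data to a subgroup of order $p$ of $\M$ and state Theorem \ref{Thm:Local}, which expresses its contribution to the Yagita invariant in terms of these data. The upper bound in that theorem is proved in Section \ref{Sec:Upper} and the lower bound in Section \ref{Sec:Lower}. Theorems \ref{Thm:Period}, \ref{Thm:Yagita} and \ref{Thm:Marked} are deduced in Section \ref{Sec:Period}, and Theorem \ref{Thm:Two} is proved in Section \ref{Sec:Two}.

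The use of Chern classes for upper bounds, and of normalizers of cyclic subgroups for lower bounds, follows Glover, Mislin and Xia \cite{GMX92, GMX94}. The main new ingredient is Theorem \ref{Thm:Group}, which bounds from below the Yagita invariant of an infinite, virtually abelian group that acts on $N_g$ by pushing branch points. It allows us to treat actions whose quotient is a Klein bottle. Its proof uses a cyclic tensor power construction in the spirit of the Evens norm \cite{Evens} and of D. Kaledin's polynomial Witt vectors \cite{Kaledin}.

\section{Subgroups of order $p$ and their fixed point data}
\label{Sec:Subgroups}

We begin with the definition of the Yagita invariant \cite{Yagita, GMX94}. Let $\pi$ be a subgroup of order $p$ of a group $\Gamma$ of finite virtual cohomological dimension. Define $m(\pi,\Gamma)$ as the greatest common divisor of the integers $i>0$ for which the restriction $H^{2i}(\Gamma;\Z)\to H^{2i}(\pi;\Z)$ is non-zero. If $u$ generates $H^2(\pi;\Z)$, this is the largest $m$ such that the image of $H^*(\Gamma;\Z)$, reduced mod $p$, lies in $\Fp[u^m]$. Then
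$$Y(\Gamma,p)=\lcm\{\,2m(\pi,\Gamma)\mid \pi\leqslant\Gamma \text{ of order } p\,\}.$$
If $\Gamma$ has $p$-torsion and is $p$-periodic, then $Y(\Gamma,p)=\per(\Gamma)$; see \cite[Proposition 4.1.1]{Xia90} and \cite{GMX94}. The following observation is standard.

\begin{lem}\label{Lem:Cyclic}
Let $E\leqslant\Gamma$ be a cyclic $p$-group containing $\pi$. If an element of $\Gamma$ conjugates each element of $E$ to its $c$-th power, then the order of $c$ in $(\Z/|E|)^\times$ divides $m(\pi,\Gamma)$.
\end{lem}

\begin{proof}
A class in $H^{2i}(\Gamma;\Z)$ that is non-zero on $\pi$ restricts to a generator of $H^{2i}(E;\Z)\cong\Z/|E|$. The conjugation fixes this generator and also multiplies it by $c^i$. Hence $c^i\equiv 1 \pmod{|E|}$.
\end{proof}

We will pass freely between finite subgroups of $\M$ and finite group actions on $(N_g,Z)$. By the Nielsen realization theorem \cite[Theorem 5.2]{CX}, every finite subgroup of $\M$ lifts isomorphically to $\diff(N_g;k)$. Conversely, a finite group acting effectively on $(N_g,Z)$ embeds in $\M$. Indeed, the Lefschetz number of a non-trivial element is the Euler characteristic of its fixed set, which is non-negative, while that of the identity is $2-g<0$.

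From now until the end of Section \ref{Sec:Period}, the prime $p$ is odd. Let $\pi=\langle f\rangle\leqslant\M$ have order $p$, with $f$ a diffeomorphism of order $p$. The fixed points of $f$ are isolated, and the quotient $Q=N_g/\pi$ is a closed non-orientable surface, of genus $h\geqslant 1$ say. Suppose that $f$ has $t_0$ unmarked fixed points, $t_1$ marked fixed points and $r$ free orbits of marked points, and put $t=t_0+t_1$. The Riemann--Hurwitz formula shows that \eqref{Eqn:RH} holds. Notice that $h\geqslant 3$ if $t=0$.

Let $X\subset Q$ be the set formed by the images of these three kinds of orbits. The action is determined by its monodromy, an epimorphism
$$\theta:H_1(Q\setminus X;\Z)\longrightarrow\Zp,$$
where $1\in\Zp$ corresponds to $f$. For $x\in X$, let $\ell_x$ be the class of a small circle around $x$, with either orientation. Then $\theta(\ell_x)\neq 0$ exactly when $x$ is the image of a fixed point. If $\theta(\ell_x)=\pm b\neq 0$, we say that the fixed point has {\it type} $\pm b$; near such a point $f^b$ is a rotation by $1/p$ of a full turn. For $b\in\Fp^\times$, let $t_0(b)$ and $t_1(b)$ be the numbers of unmarked and of marked fixed points of type $\pm b$. We call $h$, $r$ and the functions $t_0(\cdot)$, $t_1(\cdot)$ the {\it fixed point data} of $f$. Define
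\begin{align*}
S(\pi)&=\{\,c\in\Fp^\times\mid t_0(cb)=t_0(b)\text{ and }t_1(cb)=t_1(b)\text{ for all }b\,\},\\
q(\pi)&=\text{the largest power of $p$ dividing $h-2$, $r$ and all the $t_0(b)$, $t_1(b)$}.
\end{align*}
These integers do not all vanish, since $g\geqslant 3$. The next two sections prove the following formula.

\begin{thm}\label{Thm:Local}
For every subgroup $\pi\leqslant\M$ of odd prime order, $m(\pi,\M)=|S(\pi)|\cdot q(\pi)$.
\end{thm}

We need to know which fixed point data occur and that they determine the action. Results of this kind are well known; see \cite{Colin} for pure mapping class groups. We include proofs in the form that we use.

\begin{lem}\label{Lem:Existence}
Every solution of \eqref{Eqn:RH}, with any assignment of types to the fixed points, comes from a subgroup of order $p$ of $\M$.
\end{lem}

\begin{proof}
The group $H_1(N_h\setminus X;\Z)$ has generators $\ell_x$ and $d_1,\dots,d_h$, with the single relation $\sum\ell_x+2\sum d_j=0$. As $p$ is odd, the values of a homomorphism $\theta$ to $\Zp$ can be prescribed freely on the $\ell_x$. If one of them is non-zero, then $\theta$ is onto. Otherwise $h\geqslant 3$, and $\theta$ can be chosen onto. The corresponding branched cover has odd degree, so it is non-orientable, and its genus is $g$ by \eqref{Eqn:RH}.
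\end{proof}

\begin{lem}\label{Lem:Uniqueness}
Let $X\subset N_h$ be finite, let $\sigma$ be a permutation of $X$, let $n$ be a power of $p$, and let $\theta,\theta':H_1(N_h\setminus X;\Z)\to\Z/n$ be epimorphisms with $\theta'(\ell_x)=\pm\theta(\ell_{\sigma x})$ for all $x\in X$. Assume that either
\begin{enumerate}
\item[(i)] $n=p$ and some $\theta(\ell_x)$ is non-zero, or
\item[(ii)] $h\geqslant 3$ and every $\theta(\ell_x)$ is zero.
\end{enumerate}
Then there is a homeomorphism $\psi$ of $N_h$ that induces $\sigma$ on $X$ and satisfies $\theta'=\theta\circ\psi_*$.
\end{lem}

\begin{proof}
Some homeomorphism induces $\sigma$, so we may assume that $\sigma$ is the identity.

(i) Pushing a point $x$ around a one-sided loop reverses $\ell_x$ and preserves the other small circles. We may therefore assume that $\theta$ and $\theta'$ agree on every $\ell_x$, so that $\theta'-\theta\in H^1(N_h;\Zp)$. Fix $x$ with $\theta(\ell_x)\neq 0$. Let $\gamma$ be a two-sided simple loop that meets $X$ only at $x$, and let $\gamma^*\in H^1(N_h;\Z)$ be the intersection number with $\gamma$. Pushing $x$ around $\gamma$ sends a homology class $a$ to $a\pm\gamma^*(a)\ell_x$. It thus replaces $\theta$ by $\theta\pm\theta(\ell_x)\gamma^*$, without changing the values on small circles. The classes $\gamma^*$ generate $H^1(N_h;\Z)$, and this group surjects onto $H^1(N_h;\Zp)$ because $p$ is odd. A product of such pushes therefore carries $\theta$ to $\theta'$.

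(ii) Both maps factor through $H_1(N_h;\Z)\cong\Z^{h-1}\oplus\Z/2$. Every automorphism of this group that preserves the mod $2$ intersection pairing is induced by a homeomorphism \cite{GP}, which can be isotoped to fix $X$ pointwise. This applies to $A\oplus\mathrm{id}$ for all $A\in SL_{h-1}(\Z)$ congruent to the identity mod $2$. Since $n$ is odd, these matrices surject onto $SL_{h-1}(\Z/n)$. Since $h-1\geqslant 2$, the latter group is transitive on the epimorphisms $\Z^{h-1}\to\Z/n$.
\end{proof}

Lifting $\psi$ to the covers, we see that two actions of $\Zp$ on $(N_g,Z)$ with the same fixed point data are conjugate by a homeomorphism preserving $Z$.

\section{An upper bound for the Yagita invariant}
\label{Sec:Upper}

In this section we show that $m(\pi,\M)$ divides $|S(\pi)|\,q(\pi)$. To do so, we read the fixed point data off the Chern classes of four virtual vector bundles over $B\M$. Let $\chi$ be the character of $\pi$ that sends $f$ to the root of unity of argument $1/p$ of a full turn, let $u=c_1(\chi)$, and let $\reg$ be the regular representation of $\pi$. Write
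$$m=m(\pi,\M)=m'p^a,\qquad\text{with $m'$ prime to $p$.}$$

\begin{lem}\label{Lem:Chern}
Let $V$ be a virtual complex vector bundle over $B\M$ whose restriction to $B\pi$ is given by the virtual representation $\sum_{b\in\Fp}n_b\chi^b$. Then $p^a$ divides $n_b$ for all $b\neq 0$. If some $n_b$ with $b\neq 0$ is non-zero, then $m'$ divides $p-1$, and $n_{cb}=n_b$ for all $b$ and all $c\in\Fp^\times$ with $c^{m'}=1$.
\end{lem}

\begin{proof}
The total Chern class of $V$ restricts mod $p$ to $\varphi(u)=\prod_{b\neq0}(1+bu)^{n_b}$, so this rational function lies in $\Fp[[u^m]]$. The elements $1,u,\dots,u^{m-1}$ form a basis both of $\Fp(u)$ over $\Fp(u^m)$ and of $\Fp((u))$ over $\Fp((u^m))$. Hence $\varphi\in\Fp(u^m)$. It follows that $\varphi$ is a $p^a$-th power in $\Fp(u)$, and that $\varphi(cu)=\varphi(u)$ for every $m'$-th root of unity $c\in\overline{\mathbb F}_p$. Now $\varphi$ has order $n_b$ at $-1/b$ and has no other zeros or poles in $\overline{\mathbb F}_p$, which gives all the assertions.
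\end{proof}

\begin{thm}[{\bf Upper bound}]\label{Thm:Upper}
The integer $m(\pi,\M)$ divides $|S(\pi)|\,q(\pi)$.
\end{thm}

\begin{proof}
Put $n=2-h-t$. By \eqref{Eqn:RH} we have $2-g=t+pn$, so $n<0$.

Let $V_1$ be given by the virtual representation $H_0(N_g;\C)-H_1(N_g;\C)$ of $\M$, and let $V_2$ be given by the permutation representation $\C[Z]$. The Lefschetz formula and the definition of $t_1$ and $r$ give
$$V_1|_\pi=t+n\reg,\qquad V_2|_\pi=t_1+r\reg.$$

The components of $\diff(N_g;k)$ are contractible \cite{Gramain}, so $B\diff(N_g;k)\simeq B\M$. As in \cite{Lu, CJX}, we can thus obtain a bundle from the derivatives at the marked points. Let $V_3$ be given by the representation $\bigoplus_{z\in Z}T_zN_g\otimes\C$ of $\diff(N_g;k)$. A marked fixed point of type $\pm b$ contributes $\chi^{1/b}+\chi^{-1/b}$, and a free orbit contributes $2\reg$. Hence
$$V_3|_\pi=\sum_{b\in\Fp^\times}t_1(b)\chi^{1/b}+2r\reg .$$

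To detect the unmarked fixed points we use the orientable double cover $S_{g-1}\to N_g$. Forgetting $Z$ and taking orientation-preserving lifts defines a homomorphism $\M\to\Gamma_{g-1}$. For $j\geqslant 2$, the spaces of holomorphic $j$-differentials form a $\Gamma_{g-1}$-equivariant vector bundle of rank $(2j-1)(g-2)$ over Teichm\"uller space. Let $E_j$ be the induced bundle over $B\M$, and put $V_4=E_2-E_3$. The lift $\widetilde f$ of $f$ has order $p$ and is holomorphic for some complex structure. By the Eichler trace formula \cite[V.2.9]{FK}, its trace on the holomorphic $j$-differentials is
$$\sum_{z}\frac{\omega_z^{\,j}}{1-\omega_z},$$
where $z$ runs over the fixed points of $\widetilde f$ and $\omega_z$ is the derivative at $z$. Its trace on $V_4$ is therefore $\sum_z\omega_z^2$. Since $p$ is odd, both points above a fixed point of $f$ are fixed by $\widetilde f$. If the type is $\pm b$, the derivatives at these two points are $\chi(f)^{1/b}$ and $\chi(f)^{-1/b}$, because the deck transformation reverses orientation. The same holds for the non-trivial powers of $f$, and $V_4$ has rank $2(2-g)=2t+2pn$. Consequently
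$$V_4|_\pi=\sum_{b\in\Fp^\times}\bigl(t_0(b)+t_1(b)\bigr)\chi^{2/b}+2n\reg .$$

We now apply Lemma \ref{Lem:Chern}. From $V_1$ we get $m'\mid p-1$ and $p^a\mid n$, and from $V_2$ we get $p^a\mid r$. Then $V_3$ and $V_4$ show that $p^a$ divides every $t_1(b)$ and every $t_0(b)$. So $p^a$ also divides $h-2=-n-t$, and hence $q(\pi)$. The bundles $V_3$ and $V_4$ also show that the functions $t_1(\cdot)$ and $t_0(\cdot)$ are invariant under the subgroup of order $m'$ of $\Fp^\times$. Hence $m'$ divides $|S(\pi)|$.
\end{proof}

\section{A lower bound for the Yagita invariant}
\label{Sec:Lower}

We now prove that both $|S(\pi)|$ and $q(\pi)$ divide $m(\pi,\M)$. The first factor, and the second one for free actions, are detected by Lemma \ref{Lem:Cyclic}. For actions with fixed points we use the following group.

Let $q>1$ be a power of $p$, and let $C=\langle\tau\rangle$ be cyclic of order $q$. Let $G_0$ be the abelian group generated by $\lambda$, $z$ and $y_j$ for $j\in\Z/q$, with the single relation
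$$z^q=(y_0y_1\cdots y_{q-1})^p .$$
Define $G=G_0\rtimes C$ by
\begin{equation}\label{Eqn:G}
\tau y_j\tau^{-1}=y_{j+1},\qquad \tau z\tau^{-1}=z,\qquad \tau\lambda\tau^{-1}=\lambda\, y_0^p\,z^{-1}.
\end{equation}
The relation in $G_0$ ensures that $\tau^q$ acts trivially. The element
$$\varepsilon=y_0y_1\cdots y_{q-1}\,z^{-q/p}$$
has order $p$. The proof of the next theorem occupies the last part of this section.

\begin{thm}\label{Thm:Group}
If $i>0$ and some class in $H^{2i}(G;\Z)$ has non-zero restriction to $\langle\varepsilon\rangle$, then $q$ divides $i$.
\end{thm}

Assuming it for the moment, we complete the proof of Theorem \ref{Thm:Local}.

\begin{thm}[{\bf Lower bound}]\label{Thm:Lower}
The integer $|S(\pi)|\,q(\pi)$ divides $m(\pi,\M)$.
\end{thm}

\begin{proof}
The two factors are coprime, so we treat them separately. Let $c$ generate the cyclic group $S(\pi)$. Lemma \ref{Lem:Uniqueness} gives a homeomorphism $\psi$ of $Q$ that preserves each of the three kinds of points of $X$ and satisfies $\theta\circ\psi_*=c\,\theta$. A lift of $\psi$ preserves $Z$ and conjugates $f$ to $f^c$. By Lemma \ref{Lem:Cyclic}, $|S(\pi)|$ divides $m(\pi,\M)$.

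Now put $q=q(\pi)$ and assume that $q>1$. Since $q\geqslant 3$ divides $h-2\geqslant-1$, the integer $h'=2+(h-2)/q$ is at least $2$. Let $Q'=N_{h'}$. Choose a finite set $X'\subset Q'$ that has $1/q$ times as many points of each kind and type as $X$. We will exhibit $(N_g,Z)$ as a cover of $(Q',X')$ of degree $pq$.

\medskip
\n{\it Case $t=0$.} Here $h'\geqslant 3$. Choose an epimorphism $\theta':H_1(Q';\Z)\to E=\Z/pq$. It defines an unramified cover of $Q'$ homeomorphic to $N_g$, and we mark the $pr=k$ points above $X'$. The subgroup of order $p$ of $E$ has the same fixed point data as $\pi$, so we may identify it with $\pi$. By Lemma \ref{Lem:Uniqueness}(ii), a homeomorphism of $Q'$ fixing $X'$ carries $\theta'$ to $(1+p)\theta'$. Its lift acts on $E$ as multiplication by $1+p$, which has order $q$ in $(\Z/pq)^\times$. Lemma \ref{Lem:Cyclic} shows that $q$ divides $m(\pi,\M)$.

\medskip
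\n{\it Case $t>0$.} As in Lemma \ref{Lem:Existence}, there is a homomorphism $\theta':H_1(Q'\setminus X';\Z)\to\Zp$ with the prescribed values on the small circles. Let $x\in X'$ be a point with $\theta'(\ell_x)\neq 0$. Since $h'\geqslant 2$, there is a two-sided non-separating simple loop $\gamma$ that meets $X'$ only at $x$. Let $A$ be a closed annular neighborhood of $\gamma$ containing no other point of $X'$, and let $\Sigma$ be the closure of its complement. The pair $(\theta',\gamma^*\bmod q)$ is an epimorphism onto $\Zp\times\Z/q$. It defines a branched cover of $Q'$, on which we mark the points above the marked kinds of points of $X'$.

The quotient of this cover by $\Zp$ is the unramified $q$-fold cyclic cover of $Q'$ defined by $\gamma^*$, which has genus $h$. So the action of $\Zp$ has the same fixed point data as $\pi$, and we identify the cover with $(N_g,Z)$ and $\Zp$ with $\pi$. The factor $\Z/q$ is generated by a homeomorphism $\tau$ of order $q$ that commutes with $\pi$.

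The surface $Q$ is made of $q$ copies of $\Sigma$ and $q$ copies of $A$, arranged in a cycle. Let $\Sigma_j$ and $A_j$, for $j\in\Z/q$, be their preimages in $N_g$. We number them so that $\tau$ increases the indices by one and $A_j$ lies between $\Sigma_{j-1}$ and $\Sigma_j$.

Consider the homeomorphism of $A$ that pushes $x$ once around $\gamma$ and is the identity on $\partial A$. It acts trivially on $H_1(A\setminus\{x\};\Z)$, so it lifts to a homeomorphism $\phi_0$ of $A_0$ that commutes with $\pi$. Choose the lift that is the identity on $A_0\cap\Sigma_{-1}$. The push changes the homology class of an arc crossing $A$ by $\pm\ell_x$. Hence on $A_0\cap\Sigma_0$ the map $\phi_0$ agrees with the element $\pm\theta'(\ell_x)$ of $\pi$. This element is a generator, which we now call $f$. Put $\phi_j=\tau^j\phi_0\tau^{-j}$, and define homeomorphisms of $(N_g,Z)$ by
$$
y_j=\begin{cases}\phi_j&\text{on }A_j,\\ f&\text{on }\Sigma_j,\\ f\phi_{j+1}^{-1}&\text{on }A_{j+1},\\ \mathrm{id}&\text{elsewhere},\end{cases}
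\qquad\qquad
\lambda=\begin{cases}\phi_0^{-p}&\text{on }A_0,\\ \mathrm{id}&\text{elsewhere}.\end{cases}
$$
The formulas agree along the common boundaries. These homeomorphisms commute with each other, and checking on each piece gives
$$y_0y_1\cdots y_{q-1}=f,\qquad \tau y_j\tau^{-1}=y_{j+1},\qquad \tau\lambda\tau^{-1}=\lambda y_0^p .$$
Sending $z$ to the identity, we obtain a homomorphism $G\to\M$ that maps $\varepsilon$ to $f$. A class in $H^{2i}(\M;\Z)$ that is non-zero on $\pi$ pulls back to a class that is non-zero on $\langle\varepsilon\rangle$. By Theorem \ref{Thm:Group}, $q$ divides $m(\pi,\M)$.
\end{proof}

\begin{rmk}
If $g-2=b(p-1)p^\alpha$ with $1\leqslant b\leqslant p-1$, every subgroup $\pi\leqslant\Ng$ with $q(\pi)=p^\alpha$ has a Klein bottle as quotient. Then $h'=2$, so Lemma \ref{Lem:Uniqueness}(ii) has no counterpart, and this is the reason for introducing $G$. An example is the value $Y(\mathcal N_{20},3)=36$.
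\end{rmk}

\bigskip

\n
\textbf{Proof of Theorem \ref{Thm:Group}.}

\medskip

The group $G$ is an extension of a Heisenberg group $\overline G$ by a lattice. We will transfer a given class from $G$ to $\overline G$, at the cost of multiplying by a power of a class of degree two, and then compute in $\overline G$. We use coefficients in $\Lambda=\Z_{(p)}$. For a bounded complex $M$ of modules, $H^*(\overline G;M)$ denotes hypercohomology, and $M^\vee=\Hom(M,\Lambda)$. Tensor products of complexes and of maps follow the Koszul sign rule. We let $v\in H^2(C;\Z)$ be the class of the character $\tau\mapsto 1/q\in\mathbb Q/\Z$, and we use the same letter for its pullbacks.

\bigskip

\n
\textbf{An action on a torus.} The $y_j$ generate a normal subgroup $L\cong\Z^q$ of $G$. The quotient is
$$\overline G=G/L=(\langle\lambda\rangle\times\langle z\rangle)\rtimes C,$$
in which $z$ is central of order $q$ and $\lambda\tau\lambda^{-1}=z\tau$. Let $e_0,\dots,e_{q-1}$ be the standard basis of $\R^q$. Let $\tau$ act on $\R^q$ by $e_j\mapsto e_{j+1}$, and let $y_j$, $z$ and $\lambda$ act as the translations by
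$$e_j,\qquad \frac pq\sum_{j=0}^{q-1}e_j\qquad\text{and}\qquad \frac pq\sum_{j=0}^{q-1}j\,e_j,$$
respectively. The defining relations of $G$ are satisfied, and $\varepsilon$ acts trivially. Since $L$ acts freely, the Borel construction of the action of $\overline G$ on the torus $T=\R^q/L$ is a $K(G,1)$.

Let $\mu=\langle\zeta\rangle$ be cyclic of order $q$, acting on $\R/\Z$ with $\zeta$ the translation by $p/q$. This action factors through $\overline\mu=\mu/\langle\zeta^{q/p}\rangle$. The group $\overline G$ acts on $T=(\R/\Z)^q$ through the homomorphism
$$\overline G\to\mu\wr C,\qquad z\mapsto(\zeta,\dots,\zeta),\quad \lambda\mapsto(\zeta^j)_{j\in\Z/q},\quad\tau\mapsto\tau.$$
The cellular chain complex of $\R/\Z$, with vertices at the multiples of $p/q$, is
$$K=\bigl(\Lambda[\overline\mu]\xrightarrow{\ \zeta-1\ }\Lambda[\overline\mu]\bigr),$$
in degrees $1$ and $0$. That of $T$ is $K^{\otimes q}$. Therefore (see \cite[VII.7]{Brown})
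\begin{equation}\label{Eqn:Borel}
H^*(G;\Lambda)\cong H^*\bigl(\overline G;(K^{\otimes q})^\vee\bigr).
\end{equation}

\bigskip

\n
\textbf{A section modulo $p$.} Let $\nu$ and $\overline\nu$ be the sums of the elements of $\mu$ and of $\overline\mu$. The complex of $\mu$-modules
$$P=\bigl(\Lambda\xrightarrow{\ \nu\ }\Lambda[\mu]\xrightarrow{\ \zeta-1\ }\Lambda[\mu]\bigr),$$
in degrees $2$, $1$ and $0$, is a resolution of $\Lambda$. Hence $P^{\otimes q}$ is a resolution of $\Lambda$ by modules over $\mu\wr C$, and so over $\overline G$.

Let $s:P\to K$ be the natural projection in degrees $0$ and $1$, and zero in degree $2$. Let $w:P\to K$ send $1\in P_2$ to $-\overline\nu\in K_1$ and vanish on $P_0$ and $P_1$. Both maps are $\mu$-equivariant. Since $s(\nu)=p\overline\nu$, the differential of the cochain complex $\Hom(P,K)$ sends $s$ to $pw$ and $w$ to $0$. Thus
$$D=(\Lambda s\oplus\Lambda w)^{\otimes q}\ \subset\ \Hom(P,K)^{\otimes q}\cong\Hom(P^{\otimes q},K^{\otimes q})$$
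is a subcomplex, on which $\overline G$ acts through $C$. For $0\leqslant d\leqslant q$, the module $D^d$ has as a basis the words of length $q$ in $s$ and $w$ that contain the letter $w$ exactly $d$ times. The differential of $D$ has the form $p\partial$, where $\partial$ is $C$-equivariant and $\partial^2=0$. In particular, the invariant element $s^{\otimes q}$ defines a class $[s^{\otimes q}]\in H^0(C;D/p)$.

\begin{lem}\label{Lem:Lift}
If $2e>q$, then $v^e\cdot[s^{\otimes q}]$ is the reduction mod $p$ of a class $\xi\in H^{2e}(C;D)$.
\end{lem}

\begin{proof}
Let $\pr:D^d\to D^d$ be the projection onto the span of the words that begin with $w$. Then $\sum_{j\in\Z/q}\tau^j\circ\pr\circ\,\tau^{-j}$ is multiplication by $d$. So multiplication by $d$ factors through an induced module, and it annihilates $H^{j}(C;D^d)$ for all $j>0$.

The hypercohomology is computed by the double complex of cochains of $C$ with values in $D$. We write its two anticommuting differentials as $\delta$ and $p\partial$. Let $\eta_0$ be a cocycle representing $v^e\in H^{2e}(C;D^0)$, where $D^0=\Lambda s^{\otimes q}$. For $1\leqslant d\leqslant q$, we construct inductively a cochain $\eta_d$ of degree $2e-d$, with values in $D^d$, such that
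$$\delta\eta_d=-d\cdot\partial\eta_{d-1}.$$
This is possible because $\partial\eta_{d-1}$ is a $\delta$-cocycle, by the previous step and $\partial^2=0$, and it has positive degree and values in $D^d$. Now
$$\xi=\sum_{d=0}^q\frac{p^d}{d!}\,\eta_d$$
satisfies $(\delta+p\partial)\xi=0$. For $d\geqslant 1$ we have $p^d/d!\in p\Lambda$, so $\xi$ has coefficients in $\Lambda$ and is congruent to $\eta_0$ mod $p$.
\end{proof}

\bigskip

\n
\textbf{Passing to the Heisenberg group.} Let $\beta\in H^{2i}(G;\Lambda)$ have non-zero restriction to $\langle\varepsilon\rangle$. Composition of maps is a $\overline G$-equivariant pairing of complexes
$$(K^{\otimes q})^\vee\otimes D\longrightarrow(P^{\otimes q})^\vee\simeq\Lambda .$$
Fix $e$ and $\xi$ as in Lemma \ref{Lem:Lift}. Using \eqref{Eqn:Borel} and inflating from $C$ to $\overline G$, we form the cup products
$$F=\beta\cup\xi\in H^{2i+2e}(\overline G;\Lambda),\qquad \overline F=\beta\cup[s^{\otimes q}]\in H^{2i}(\overline G;\Fp).$$
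By Lemma \ref{Lem:Lift},
\begin{equation}\label{Eqn:Reduction}
F\bmod p\ =\ v^e\,\overline F .
\end{equation}
Let $\overline\pi=\langle z^{q/p}\rangle$ be the image of $\langle\varepsilon\rangle$ in $\overline G$.

\begin{lem}\label{Lem:Nonzero}
The restriction of $\overline F$ to $\overline\pi$ is non-zero.
\end{lem}

\begin{proof}
The group $\overline\pi$ acts trivially on $T$ and on $K$. The restriction of $\beta$ to $B\overline\pi\times T$ can be written as
$$\sum_{I\subset\Z/q}\beta_I\times\kappa_I,\qquad \beta_I\in H^{2i-|I|}(\overline\pi;\Lambda),$$
where $\kappa_I\in H^{|I|}(T;\Lambda)$ is the product of the degree one generators of the circles indexed by $I$. We have $\beta_I=0$ if $|I|$ is odd. Since $\varepsilon$ acts trivially on $\R^q$, the class $\beta_\emptyset$ is the restriction of $\beta$ to $\langle\varepsilon\rangle\cong\overline\pi$, which is non-zero.

The class $\kappa_I$ is represented by a tensor product $\bigotimes_j\kappa_j$ of $\overline\pi$-invariant cocycles on $K$, where $\kappa_j$ has degree one for $j\in I$ and is the augmentation otherwise. The group $\overline\pi$ acts diagonally on $P^{\otimes q}$. Hence $\kappa_I\cup[s^{\otimes q}]$ is, up to sign, the cup product of the classes
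$$[\kappa_j\circ s]\in H^*(\overline\pi;P^\vee/p)\cong H^*(\overline\pi;\Fp).$$
Such a class has degree one if $j\in I$, and it equals $1$ otherwise. As $p$ is odd, the product of two classes of degree one in $H^*(\overline\pi;\Fp)$ is zero. So the terms with $|I|\geqslant 2$ contribute nothing, and $\overline F$ restricts to $\beta_\emptyset\bmod p$, which is non-zero.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm:Group}]
Consider the subgroup $W=\langle z\rangle\times C\cong(\Z/q)^2$ of $\overline G$. Let $U\in H^2(W;\Z)$ be the class of the character $z\mapsto 1/q$, $\tau\mapsto 0$. By the K\"unneth formula, the positive even degree part of $H^*(W;\Lambda)$ is that of the polynomial ring $(\Z/q)[U,v]$. Thus $F|_W$ is a homogeneous polynomial $\Phi(U,v)$ of degree $i+e$. Conjugation by $\lambda$ preserves $W$, fixes $v$ and sends $U$ to $U+v$. Since $F$ is defined on $\overline G$, it follows that
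$$\Phi(U+v,v)=\Phi(U,v).$$

The ring $H^*(W;\Fp)$ is the tensor product of $\Fp[U,v]$ with an exterior algebra. By \eqref{Eqn:Reduction}, $\overline F|_W$ is therefore a homogeneous polynomial $\Psi(U,v)$ of degree $i$, and $\Phi\equiv v^e\Psi\pmod p$. Restriction to $\overline\pi$ kills $v$, so Lemma \ref{Lem:Nonzero} says that the coefficient of $U^i$ in $\Psi$ is non-zero.

Put $\varphi(U)=\Phi(U,1)\in(\Z/q)[U]$. Then $\varphi(U+1)=\varphi(U)$, and the reduction of $\varphi$ mod $p$ has degree exactly $i$. By Hensel's lemma, $\varphi$ is the product of a unit of $(\Z/q)[U]$ and a monic polynomial $\varphi_0$ of degree $i$. The polynomials $\varphi_0(U+1)$ and $\varphi_0(U)$ are monic of the same degree and generate the same ideal, so they are equal. Comparing the coefficients of $U^{i-1}$ gives $i=0$ in $\Z/q$.
\end{proof}

\section{The Yagita invariant and the $p$-period}
\label{Sec:Period}

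Theorem \ref{Thm:Local} reduces our results for odd primes to counting.

\begin{proof}[Proof of Theorem \ref{Thm:Marked}]
The criterion for $p$-torsion follows from the Riemann--Hurwitz formula and Lemma \ref{Lem:Existence}. Fix a solution of \eqref{Eqn:RH}, and put
$$d=\gcd\bigl(\tfrac{p-1}2,t_0,t_1\bigr),\qquad q=\gcd(h-2,r,t_0,t_1)_p.$$
Let $\pi$ be a subgroup that realizes this solution. The group $S(\pi)$ contains $-1$, and $S(\pi)/\{\pm1\}$ acts freely on the set $\Fp^\times/\{\pm1\}$ of types, preserving the numbers of marked and of unmarked fixed points of each type. Its order thus divides $d$. Also, $q(\pi)$ divides $q$. By Theorem \ref{Thm:Local}, $2m(\pi,\M)$ divides $4dq$.

Conversely, assign $t_0/d$ unmarked and $t_1/d$ marked fixed points to each type in the subgroup of order $d$ of $\Fp^\times/\{\pm1\}$. Lemma \ref{Lem:Existence} provides a subgroup $\pi$ with these data. It has $|S(\pi)|=2d$, and $q(\pi)=q$ because $d$ is prime to $p$. Hence $2m(\pi,\M)=4dq$.
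\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Yagita}]
For $k=0$ we have $r=t_1=0$, and the solutions of \eqref{Eqn:RH} correspond to the elements $t=t_0$ of $B_{g,p}$. By Theorem \ref{Thm:Marked}, $Y(\Ng,p)$ is the least common multiple of the numbers
\begin{equation}\label{Eqn:Terms}
2\gcd(p-1,2t)\cdot\gcd(h-2,t)_p .
\end{equation}
Notice that $\gcd(h-2,t)$ divides $g-2$. This proves (a).

In case (b), every number \eqref{Eqn:Terms} divides $2(p-1)p^\alpha$, and the solution $t=0$, $h-2=lp^{\alpha-1}$ contributes $2(p-1)p^{\alpha-1}$. The factor $p^\alpha$ occurs exactly when there is a solution with $h-2=ap^\alpha$ and $t=bp^\alpha$. The conditions $h\geqslant 1$ and $t\geqslant 0$ then read $a,b\geqslant 0$, and \eqref{Eqn:RH} reads $l=ap+b(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Period}]
We have $\per(\Ng)=Y(\Ng,p)$, so for $g\not\equiv 2\pmod p$ the formula is Theorem \ref{Thm:Yagita}(a).

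Let $g=lp^\alpha+2$ as in Theorem \ref{Thm:Yagita}(b). Suppose that $(g-2)/p=ap+b(p-1)$ with $a,b\geqslant 0$, and let $X\subset N_{a+2}$ consist of $b$ points. The presentation in Lemma \ref{Lem:Existence} gives an epimorphism $H_1(N_{a+2}\setminus X;\Z)\to\Zp\times\Zp$ that sends every $\ell_x$ to $(1,0)$; here we use that $a\geqslant 1$ if $b=0$. The associated cover is $N_g$, so $\Ng$ contains $\Zp\times\Zp$, contrary to periodicity (compare \cite{HT}). Hence $(g-2)/p$ is not of this form. This forces $\alpha=1$, and Theorem \ref{Thm:Yagita}(b) gives $\per(\Ng)=2(p-1)$. This is the stated value, because $0\in B_{g,p}$.

Finally, if $g\geqslant(p-2)(p^2-3)/2$, then $B_{g,p}$ contains $(p-1)/2$ consecutive terms of an arithmetic progression of difference $p$. One of them is divisible by $(p-1)/2$, so the least common multiple is $2(p-1)$.
\end{proof}

\section{The $2$-periodicity of the pure mapping class group}
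\label{Sec:Two}

For the prime $2$ we use the Smith inequality \cite[Chapter III]{Bredon}: if a finite $2$-group acts smoothly on $N_g$, then the total dimension of the mod $2$ homology of its fixed set is at most $\dim H_*(N_g;\mathbb F_2)=g+2$.

\begin{proof}[Proof of Theorem \ref{Thm:Two}]
Let $V=\Z/2\times\Z/2$. If $V$ acts smoothly and effectively on a connected surface, then its tangent representation at a fixed point is the sum of two distinct non-trivial characters. So the point is an isolated fixed point of $V$, exactly two tangent lines at it are invariant, and some element of $V$ fixes a curve through it.

The group $V$ acts on $N_1=\R P^2$ by changing the signs of the coordinates, with three fixed points. Blowing up a fixed point adds a crosscap and replaces that point by two fixed points. After $g-1$ steps we have an effective action on $N_g$ with $g+2$ fixed points. Hence $V\leqslant\modn$ for $k\leqslant g+2$, and these groups are not $2$-periodic. Placing the marked points on a fixed curve of an involution shows that $\modn$ has $2$-torsion for every $k$.

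Now let $k\geqslant g+3$. By Nielsen realization, a subgroup $V\leqslant\modn$ would act on $N_g$ with at least $k$ isolated fixed points, against the Smith inequality. So $\modn$ is $2$-periodic.

Let $\pi\leqslant\modn$ have order $2$, and realize it by an involution $f$. By the Smith inequality, $f$ has at most $g+2$ isolated fixed points. Some marked point $z$ therefore lies on a fixed curve, and $f$ reverses the local orientation at $z$. The action on the local orientation at $z$ is a character $\modn\to\{\pm1\}$, and its first Chern class restricts to the generator of $H^2(\pi;\Z)$. Thus $m(\pi,\modn)=1$ for every $\pi$, and the $2$-period is $Y(\modn,2)=2$.
\end{proof}

\end{document}
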